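# Short proofs of Shen's bounds for Ungarian Markov chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shen proved that the expected absorption time of the Ungarian Markov chain is at most $\frac{1+\sqrt{1-p}}{p}\,n+o(n)$ on the weak order of $S_n$, and at least $n\exp(-O_p((\log\log n)^4))$ on the Tamari lattice. We give short, elementary proofs of both theorems. The first uses one potential function and improves the error term to $O_p(\sqrt n)$. The second uses one union bound and improves the lower bound to $(1-p)\,n/(\log n)^{C}$, where $C$ is an absolute constant.

## 1. Introduction

Fix $p\in(0,1)$ and put $q=1-p$. The *Ungarian Markov chain* on a finite lattice $\Lambda$ was introduced by Defant and Li [1]. From a state $x$, it selects each element covered by $x$ independently with probability $p$, and moves to the meet of $x$ and the selected elements. Let $T$ be the number of steps needed to reach the minimum of $\Lambda$. Let $\mathcal E_p(\Lambda)$ be the expectation of $T$ for the chain started at the maximum.

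### Previous results

For the weak order on $S_n$, Defant and Li proved
$$n-1+o(1)\le \mathcal E_p(S_n)\le \tfrac8p\,n\log n+O(n).$$
They also proved a linear upper bound for the Tamari lattice $\mathrm{Tam}_n$.

The best previous upper bound for $S_n$ and lower bound for $\mathrm{Tam}_n$ are the two main theorems of Shen [5, Theorems 1.3 and 1.6]:
$$\mathcal E_p(S_n)\le \frac{1+\sqrt q}{p}\,n+o_p(n),\tag{A}$$
$$\mathcal E_p(\mathrm{Tam}_n)\ge \zeta_p^-\,n\exp\!\big(-p^8e^{\kappa/p^2}(\log\log n)^4\big)\qquad(0<p<1,\ n\ge16).\tag{B}$$
Here $\kappa$ is an absolute constant and $\zeta_p^-=\liminf_{N\to\infty}\zeta_p(N)$, where $\zeta_p(N)$ is the probability that $N$ independent geometric variables of parameter $p$ have a unique maximum.

Shen's proofs are the only earlier ones I know. His proof of (A) compares the chain with last-passage percolation, and then invokes Johansson's Tracy–Widom limit theorem and the tail asymptotics of the Tracy–Widom law. His proof of (B) is a long induction on $n$, with two growth regimes and an adaptive simulation of the chain by seven families of coins.

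### What is new

We prove stronger forms of both statements without that machinery.

**Theorem 1.** *For all $p\in(0,1)$, all $n\ge1$, and every starting permutation in $S_n$,*
$$\mathbb E\,T\le\frac{1+\sqrt q}{p}\,\big(n+4\sqrt n\big).$$

**Theorem 2.** *There is an absolute constant $C$ such that, for all $p\in(0,1)$ and $n\ge16$,*
$$\mathcal E_p(\mathrm{Tam}_n)\ge\frac{q\,n}{(\log n)^{C}}\qquad\text{and}\qquad \mathcal E_p(\mathrm{Tam}_n)\ge\frac{\zeta_p^-\,n}{(\log n)^{C+3}}.$$

Theorem 1 contains (A). Theorem 2 gives (B), including its uniformity in $p$, for any $\kappa>0$ with $\kappa^4/24\ge C+3$. Indeed, $p^8e^{\kappa/p^2}\ge\kappa^4/24$, and $\log\log n>1$ for $n\ge16$. Whether $\mathcal E_p(\mathrm{Tam}_n)$ has a linear lower bound is not settled here.

The proofs are independent of each other and use no result of [1] or [5]. They use two textbook inequalities.

* **Doob.** A square-integrable martingale satisfies $\mathbb E\max_{m\le N}M_m^2\le4\,\mathbb E M_N^2$.
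* **Hoeffding** [2]. If $Y_m$ are the partial sums of independent mean-zero variables with values in $[-1,1]$, then $\mathbb P(\max_{m\le N}Y_m\ge h)\le\exp(-h^2/(2N))$ for $h>0$.

**Credit for ideas.** Splitting the entries of a permutation at a threshold $k$ is due in this setting to Ungar [6] and Shen. The random path in Section 2 is a known stationary state of the discrete-time exclusion process (see Jockusch, Propp and Shor [4]), and we prove what we need about it. Section 3 keeps two ideas of Shen: the successive maxima of the first selection times, which he calls the skyline, and the heuristic that a head start of $h$ lasts for about $h^2$ steps. The new ingredients are the potential built on Lemma 4 and the explicit sequence of positions to which Lemma 5(b) is applied.

## 2. The weak order

A step of the chain on $S_n$ can be described as follows. Let $\xi=(\xi_i)_{i\in\mathbb Z}$ be independent Bernoulli($p$) variables. Link positions $i$ and $i+1$ when $\sigma(i)>\sigma(i+1)$ and $\xi_i=1$. Then reverse each maximal linked block, which sorts that block. Call the result $\sigma^\xi$.

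We construct a potential whose range has length at most $n+4\sqrt n$ and which, until absorption, falls on average by at least
$$v=\frac{p}{1+\sqrt q}$$
at each step.

### A stationary path

A *path* is a function $W:\mathbb Z\to\mathbb Z$ with steps $\pm1$. It *turns* at its local maxima (*peaks*) and local minima (*valleys*). Let $W^\xi$ be the path obtained by lowering by $2$ every peak $i$ with $\xi_i=1$. Then
$$W^\xi(i)\ge W(i)-2\xi_i,\qquad W^\xi(i\pm1)\ge W(i)-1.\tag{1}$$
The second inequality holds because a neighbour of $i$ can be lowered only from height $W(i)+1$.

Now let $W$ be the following random path, independent of $\xi$. Set $W(0)=0$, let $W(1)$ be a fair sign, and let $W$ turn at each integer independently with probability $\alpha=1/(1+\sqrt q)$.

**Lemma 3.**

(a) *The path $W^\xi-W^\xi(0)$ has the same law as $W$, and $\mathbb E\,W^\xi(0)=-v$.*

(b) $\mathbb E\max_{0\le i\le n}|W(i)|\le2\sqrt n$.

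*Proof.* (a) The origin is a peak with probability $\alpha/2$, so $\mathbb E\,W^\xi(0)=-p\alpha=-v$.

To prove invariance, first consider cyclic step sequences $\eta\in\{+,-\}^{\mathbb Z/N\mathbb Z}$. The update changes each peak $+-$ into a valley $-+$ independently with probability $p$. Let $m(\eta)$ be the number of peaks, which equals the number of valleys. A predecessor $\eta$ of $\eta'$ is specified by the set $S$ of valleys of $\eta'$ that came from flipped peaks. Hence
$$\sum_\eta q^{-m(\eta)}\,\mathbb P(\eta\to\eta')=\sum_S (p/q)^{|S|}=(1+p/q)^{m(\eta')}=q^{-m(\eta')}.$$
So the probability measure proportional to $q^{-m(\eta)}$ is stationary.

Since $q^{-m(\eta)}=(\alpha/(1-\alpha))^{\#\text{turns}}$, this measure has a fair first step and independent Bernoulli($\alpha$) turns, conditioned on the number of turns being even. As $N\to\infty$, the effect of the conditioning on any fixed window vanishes, because the parity of the turns outside the window becomes fair. The update is local, so invariance passes to the limit.

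(b) Put $\epsilon_m=W(m)-W(m-1)$ and $\theta=2\alpha-1\in(0,1)$. Given $\epsilon_1,\dots,\epsilon_m$, the sign $\epsilon_{m+1}$ has mean $-\theta\epsilon_m$. Therefore
$$M_m=W(m)+\theta W(m-1)\qquad(m\ge1)$$
is a martingale, and $\mathbb E M_n^2=1+(n-1)(1-\theta^2)\le n$. Consecutive values of $W$ never have opposite signs, so $|W(m)|\le|M_m|$. Now apply Doob's inequality. ∎

### The potential

For $0\le i,k\le n$, put
$$H_\sigma(i,k)=\big|\{\sigma(1),\dots,\sigma(i)\}\,\triangle\,\{1,\dots,k\}\big|.$$
In passing from $i-1$ to $i$, this rises by $1$ if $\sigma(i)>k$ and falls by $1$ otherwise.

Call $(i,k)$ *active* for $\sigma$ if $H_\sigma(i,k)>|i-k|$, that is, if neither of the two sets contains the other. An active pair has $0<i<n$ and $2\le H_\sigma(i,k)\le n$. Every $\sigma\ne\mathrm{id}$ has an active pair of the form $(i,i)$. Define
$$F(\sigma,W)=\max_{(i,k)\text{ active}}\big(H_\sigma(i,k)+W(i)\big)\quad(\sigma\ne\mathrm{id}),\qquad F(\mathrm{id},W)=\min_{0\le i\le n}W(i).$$

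The next lemma transfers a step of the chain from the permutation to the path.

**Lemma 4.** *If $\sigma\neq\mathrm{id}$, then $F(\sigma^\xi,W)\le F(\sigma,W^\xi)$ for every $\xi$ and every path $W$.*

*Proof.* If $\sigma^\xi=\mathrm{id}$, take any pair $(i,k)$ active for $\sigma$. Then
$$F(\sigma,W^\xi)\ge2+W^\xi(i)\ge W(i)\ge F(\mathrm{id},W).$$

Otherwise, let $(i,k)$ attain the maximum defining $F(\sigma^\xi,W)$. Sorting blocks cannot decrease the number of entries $\le k$ in the first $i$ positions. Thus $H_{\sigma^\xi}(i,k)\le H_\sigma(i,k)$, and $(i,k)$ is also active for $\sigma$.

Suppose that $H_\sigma(j,k)=H_\sigma(i,k)+1$ for some $j\in\{i-1,i+1\}$. Then $(j,k)$ is active for $\sigma$, and (1) gives
$$F(\sigma,W^\xi)\ge H_\sigma(j,k)+W^\xi(j)\ge H_\sigma(i,k)+W(i)\ge F(\sigma^\xi,W).$$

If there is no such $j$, then $\sigma(i)>k\ge\sigma(i+1)$. When $\xi_i=1$, these two entries lie in one block, and sorting it strictly increases the number of entries $\le k$ in the first $i$ positions. So $H_{\sigma^\xi}(i,k)\le H_\sigma(i,k)-2\xi_i$, and (1) gives
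$$F(\sigma,W^\xi)\ge H_\sigma(i,k)+W(i)-2\xi_i\ge F(\sigma^\xi,W).\qquad∎$$

**Proof of Theorem 1.** Let $\Phi(\sigma)=\mathbb E\,F(\sigma,W)$. By Lemma 3(b),
$$-2\sqrt n\le\Phi\le n+2\sqrt n.$$
Adding a constant to $W$ adds the same constant to $F$. So for $\sigma\ne\mathrm{id}$, Lemmas 4 and 3(a) give
$$\mathbb E\,\Phi(\sigma^\xi)=\mathbb E\,F(\sigma^\xi,W)\le\mathbb E\,F(\sigma,W^\xi)=\Phi(\sigma)-v.$$
If $\sigma_t$ is the state at time $t$, it follows that
$$v\,\mathbb P(T>t)\le\mathbb E\,\Phi(\sigma_t)-\mathbb E\,\Phi(\sigma_{t+1}).$$
Summing over $t\ge0$ gives $v\,\mathbb E\,T\le n+4\sqrt n$. ∎

## 3. The Tamari lattice

### The chain in coordinates

We use the standard model of Huang and Tamari [3]. The lattice $\mathrm{Tam}_n$ consists of the integer vectors $r=(r_1,\dots,r_n)$ such that
$$i\le r_i\le n,\qquad\text{and}\qquad i<j\le r_i\ \Longrightarrow\ r_j\le r_i,$$
ordered coordinatewise. Meets are coordinatewise minima. The top is $(n,\dots,n)$ and the bottom is $(1,2,\dots,n)$. (In Shen's ordered forests, $r_i$ is the largest label in the subtree of vertex $i$.)

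When $r_i>i$, let
$$c_i=\min\{j>i: r_j\ge r_i\}.$$
The index $j=r_i$ qualifies, so $c_i\le r_i$. Let $r^{(i)}$ be obtained from $r$ by replacing $r_i$ with $c_i-1$. These vectors are pairwise incomparable, and the following two observations show that they are exactly the elements covered by $r$.

* Each $r^{(i)}$ lies in $\mathrm{Tam}_n$. Otherwise some $j$ has $i<j<c_i\le r_j$. Then $r_j\ge r_{c_i}\ge r_i$, contradicting the minimality of $c_i$.
* Each $r'<r$ satisfies $r'\le r^{(i)}$ for some $i$. Take the largest $i$ with $r'_i<r_i$. Then $r'_{c_i}=r_{c_i}>r'_i$, which forces $r'_i<c_i$.

So the chain can be run as follows. Give each index $i$ a *clock* that rings at each time $t=1,2,\dots$ with probability $p$, all independently. When clock $i$ rings and $r_i>i$, the coordinate $r_i$ drops to $c_i-1$, with $c_i$ computed from the state at time $t-1$.

Start at the top at time $0$. Write $\tau_i(1)<\tau_i(2)<\cdots$ for the ring times of clock $i$, and put $g_i=\tau_i(1)$.

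### Two lemmas

**Lemma 5.**

(a) *Suppose $d\ge0$, $i<j-d$ and $g_i\le g_j$. Then $r_i<j-d$ from time $\tau_i(d+1)$ on.*

(b) *Let $n\ge j_1>\dots>j_L>a$. Call a pair $(i,m)$ with $a<i<j_m$* bad *if $r_i\ge j_m$ at time $\tau_a(m)-1$. If no pair is bad, then $T\ge L$.*

*Proof.* (a) At time $g_i-1$ we have $r_i=r_j=n$, so $c_i\le j$. The first ring of clock $i$ therefore makes $r_i<j$. Each later ring lowers $r_i$ by at least $1$ until $r_i=i$.

(b) We show by induction that $r_a\ge j_m$ at time $\tau_a(m)-1$. For $m=1$ we have $r_a=n$. Suppose the claim holds for $m$. At that time every $i$ with $a<i<j_m$ has $r_i<j_m\le r_a$, so $c_a\ge j_m$. The $m$th ring thus leaves $r_a\ge j_m-1\ge j_{m+1}$, completing the induction. In particular, $r_a>a$ at time $\tau_a(L)-1\ge L-1$. ∎

**Lemma 6.** *Let $1\le d,h\le\ell$. For two independent clocks, the probability that the $(d+h)$th ring of the first comes strictly before the $d$th ring of the second is at most $\exp(-h^2/(6\ell))$.*

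*Proof.* Observe the first ring count minus the second at those times when at least one clock rings. This is a random walk with independent symmetric steps in $\{-1,0,1\}$. On the event in question, it reaches $h$ within $2d+h\le3\ell$ steps. Apply Hoeffding's inequality. ∎

### Proof of Theorem 2

We apply Lemma 5(b) with $a$ the index whose first ring comes last. The sequence $(j_m)$ will consist of runs of consecutive positions. Each run starts at a position that all competing coordinates pass on their first ring. The earlier runs therefore give $a$ a head start, and by Lemma 6 the run lengths can almost be squared each time. Only $O(\log\log n)$ runs are needed.

Set
$$J=\lceil\log_2\log_2n\rceil\ge2,\qquad K=201J,\qquad L=\lfloor n/3^K\rfloor .$$
We shall prove
$$\mathcal E_p(\mathrm{Tam}_n)\ge\frac{q\,n}{8\cdot81^K}.\tag{2}$$
Since $K=O(\log\log n)$, this gives the first bound of the theorem. If $L=0$, then (2) follows from $T\ge1$. So assume $L\ge1$, in which case $3^KL\le n\le2\cdot3^KL$.

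**Step 1: the first rings.** Generate the first rings as $g_i=\lceil X_i\rceil$, where the $X_i$ are independent exponential variables with $\mathbb P(X_i>x)=q^x$. Let $a$ be the position of the largest $X_i$. Put $b_0=n+1$. For $k=1,\dots,K$, let $b_k$ be the position of the largest $X_i$ with $a<i<b_{k-1}$, as long as this range is nonempty. Put $b_{K+1}=a$.

Let $G$ be the event that both of the following hold:

* $X_a\ge X_i+1$ for all $i\ne a$, so that $g_a>g_i$;
* $b_1,\dots,b_K$ exist, and $b_k-b_{k+1}\ge L$ for $1\le k\le K$.

We claim that
$$\mathbb P(G)\ge q\cdot\frac Ln\cdot9^{-K}.\tag{3}$$
By memorylessness, the gap between the two largest $X_i$ has the law of $X_1$. So the first condition has probability $q$. It depends only on the order statistics, while the second condition depends only on the ranks. The two are therefore independent.

Put $w_k=3^{K-k}L$. The second condition holds if $a\le L$ and $2w_k<b_k\le3w_k$ for each $1\le k\le K$. We have $\mathbb P(a\le L)=L/n$. Given values of $a,b_1,\dots,b_{k-1}$ that meet these requirements, $b_k$ is uniform on the integers in $(a,b_{k-1})$. There are at most $9w_k$ such integers, and they include all $w_k$ permitted values. This proves (3).

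For Steps 2 and 3, condition on $G$ and on the values of $a,b_1,\dots,b_K$. Within each open interval $(b_{k+1},b_k)$, the relative order of the $X_i$ is still uniformly random, because permuting them does not affect the conditioning. The clocks restarted at their first rings are independent of each other and of all the $X_i$.

**Step 2: the sequence.** For $0\le s\le J$, put
$$\ell_s=100J\cdot2^{2^s+s}.$$
Then $K=\ell_0+J$ and $\ell_J\ge n$. Make a list in stages:

* stage $0$ lists $b_1,\dots,b_{\ell_0}$;
* stage $s$, for $1\le s\le J$, lists $b_k,\ b_k-1,\ \dots,\ b_k-\ell_s+1$, where $k=\ell_0+s$.

Let $j_1,\dots,j_L$ be the first $L$ terms of the list. Each has the form $j_m=b_k-d$ with $0\le d<L$, and so lies in $(b_{k+1},b_k]$. Hence $j_1>\dots>j_L>a$. If $j_m=b_k-d$ belongs to stage $s\ge1$, then
$$d<\ell_s\qquad\text{and}\qquad m\ge\ell_{s-1}+d+1.\tag{4}$$

**Step 3: counting bad pairs.** Fix $j_m=b_k-d$. A bad pair $(i,m)$ must satisfy two conditions.

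First,
$$X_i>X_j\quad\text{for all } j\in(i,j_m].\tag{5}$$
Otherwise, Lemma 5(a) gives $r_i<j_m$ from time $g_i$ on, and $g_i\le g_a-1\le\tau_a(m)-1$.

By the choice of $b_k$, condition (5) is impossible when $d=0$. So we may assume that $d\ge1$ and that $j_m$ belongs to a stage $s\ge1$. No $i$ with $a<i<b_{k+1}$ satisfies (5). An index $i\in(b_{k+1},j_m)$ satisfies it with probability $1/(j_m-i+1)$. Allowing also for $i=b_{k+1}$, the expected number of indices $i\in(a,j_m)$ satisfying (5) is at most
$$1+\frac12+\dots+\frac1n\le1+\log n\le2^J.$$

Second, since $g_i\le g_{b_k}$, Lemma 5(a) shows that a bad pair has $\tau_i(d+1)\ge\tau_a(m)$. By (4) and $g_i<g_a$, this implies
$$\tau_a(d+\ell_{s-1}+1)-g_a<\tau_i(d+1)-g_i .$$
This is the event of Lemma 6 for the restarted clocks $a$ and $i$, with $h=\ell_{s-1}$ and $\ell=\ell_s$. Given $X_1,\dots,X_n$, its probability is at most
$$\exp\!\Big(-\frac{\ell_{s-1}^2}{6\ell_s}\Big)=\exp\!\Big(-\frac{25}{6}J2^s\Big)\le e^{-4J2^s}.$$

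Stage $s$ has at most $\ell_s\le100J\cdot4^{2^s}\le100J\,e^{J2^s}$ terms. Since $J\ge2$, the expected number of bad pairs is at most
$$2^J\sum_{s=1}^J100J\,e^{-3J2^s}\le100J^2\,2^Je^{-6J}<\frac12 .$$
By Lemma 5(b), $\mathbb P(T\ge L\mid G)\ge\frac12$. Together with (3), this gives
$$\mathcal E_p(\mathrm{Tam}_n)\ge\frac L2\,\mathbb P(G)\ge\frac{q\,L^2}{2n\cdot9^K}\ge\frac{q\,n}{8\cdot81^K},$$
which is (2).

**Step 4: the form with $\zeta_p^-$.** Fix $y>0$ and take $N=\lfloor yq^{-t}\rfloor$ independent geometric variables, where $t$ is a large integer. If their maximum is unique, then either one of them exceeds $t+1$, or at most one exceeds $t$. Hence
$$\zeta_p(N)\le Nq^{t+1}+\mathbb P\big(\mathrm{Bin}(N,q^t)\le1\big).$$
Letting $t\to\infty$ gives $\zeta_p^-\le qy+(1+y)e^{-y}$.

Now choose $y=\log n$. Both $qn$ and $1$ are at most $(\log n)^C\,\mathcal E_p(\mathrm{Tam}_n)$, and $2(1+\log n)\le(\log n)^3$ for $n\ge16$. Therefore
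$$\zeta_p^-\,n\le(1+\log n)(qn+1)\le(\log n)^{C+3}\,\mathcal E_p(\mathrm{Tam}_n).$$
This is the second bound of the theorem. ∎
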